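# Revealed Welfare under Attention Overload

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the welfare cost of limited attention is point identified from choices from a randomly ordered list. Preferences are unrestricted, and stopping may depend on preferences and on what has been seen. Suppose that attention to an item is a decreasing function of the set of items ahead of it. Then the position $J$ of the chosen item and its true rank $R$ among $N$ alternatives obey an exact law that is the same for every population. In particular, $\mathbb E[JR]=(N+1)/2$ and $\mathbb E[H_{J-1}]+\mathbb E[H_{R-1}]=H_N-1$, where $H_k$ is the $k$th harmonic number. The mean harmonic rank of what people choose can therefore be read from where they choose it, and no other loss function has an identified mean. We also bound attention and mistakes within a factor of two, extend identification to arbitrary adaptive search, and show that the required sample size is of order $\log^2N$.

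## 1 Introduction

This paper asks how much people lose by not looking at all of their options. We consider consumers who read down a list, stop at some point, and take the best item they have seen. The analyst observes the *position* of the chosen item. Welfare depends on its *rank* in the consumer's own ordering of all alternatives, including those she never saw. We show that the two are tied together by an identity that involves neither the distribution of preferences nor the stopping rule.

Our source of identification is a random presentation order. Random orders are routine in laboratory experiments and have also been used by online platforms (Ursu, 2018). The main result needs one list length and one choice per consumer. It uses no prices, search records, or elicited rankings.

Existing results face a tradeoff between independence and point identification. Cattaneo, Cheung, Ma, and Masatlioglu (2026, henceforth CCMM) recover full-attention choice, and the probability that actual choice agrees with it, in a list model with attention overload. They assume that stopping is independent of preferences and satisfies Sequential Path Independence. Ishii, Kovach, and Ülkü (2021) and Aguiar, Boccardi, Kashaev, and Kim (2023) also separate attention from preferences through independence. Independence rules out stopping because one has found something good, which is the basic prediction of search theory and is documented by Caplin, Dean, and Martin (2011). Without it, CCMM and Kashaev and Aguiar (2022) obtain bounds from linear programs indexed by preference orderings.

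Price variation leaves a similar gap. Allen (2026) and Bhattacharya and Martin (2026) identify the welfare effect of price changes under arbitrary dependence, provided that consideration sets stay fixed. Allen shows that the welfare bounds for an intervention on attention are trivial in his model. Goldin and Reck (2020) use variation in frames to learn the preferences of those who choose consistently, and need further assumptions for everyone else.

Our first contribution is the rank–position law (Theorem 1). It point identifies mean welfare, measured by a harmonic score of rank. It therefore identifies the effect of interventions that change attention, including lengthening the list. We also prove a converse (Theorem 2). The harmonic score is the only loss function with an identified mean, and uniform randomization is essentially the only design that works.

Our second contribution determines what else the data reveal and what survives weaker assumptions. The mean chosen position pins down both average attention and the probability of choosing the best alternative within a factor of two (Theorem 3). If list length varies, welfare is point identified under any adaptive stopping rule and with an outside option (Theorem 4). If stopping is entirely unrestricted, our formula errs by at most $\log\log N+O(1)$ on a scale of $\log N$, and this order cannot be improved (Theorem 5).

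Our third contribution is econometric. Welfare is estimated by a sample mean, at the minimax rate and with a finite-sample confidence interval. No list needs to be observed twice.

The argument draws on the theory of records. It is classical that record values of an exponential sample have unit-mean increments (Arnold, Balakrishnan, and Nagaraja, 1998), and Theorem 4 combines a discrete form of this fact with Wald's identity. Gnedin (2004) exploits the symmetry between time and value for planar Poisson records, where products of exponential and uniform variables also arise. For reservation rules, the Poisson limit of Theorem 1 is related to the gamma laws for stopping sets of Zuyev (1999). To our knowledge, the exact finite law and the identification results are new.

Section 2 develops the model and the main results. Section 3 relaxes the assumptions, and Section 4 treats inference. The Appendix contains the proofs.

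## 2 Choice from Lists under Attention Overload

Let $X$ be a set of $N\ge2$ alternatives. A *list* is a sequence $L=(x_1,\dots,x_n)$ of $n\le N$ distinct alternatives, and $A_k=\{x_1,\dots,x_k\}$. A consumer has a strict preference $\succ$ on $X$, drawn from an arbitrary distribution $\tau$. She inspects the first $T\ge1$ items and chooses the best of them. A *population* specifies $\tau$ and the distribution of $T$ given $(\succ,L)$. Monotonicity is weak unless stated otherwise.

**Definition 1 (Attention Frequency).** The *attention frequency* of the $k$th item of $L$ among consumers with preference $\succ$ is $\phi_\succ(x_k|L):=\mathbb P[T\ge k\mid \succ,L]$.

CCMM require attention to an item to fall when it has more rivals. We apply this idea with the items placed ahead of it as its rivals.

**Assumption 1 (List Overload).** For every $\succ$, all lists $L,L'$ of length $n$, and all positions $k,k'$, if $A_{k-1}\subseteq A'_{k'-1}$, then $\phi_\succ(x_k|L)\ge\phi_\succ(x'_{k'}|L')$.

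Equivalently, there are decreasing set functions $r_\succ$ with $r_\succ(\emptyset)=1$ such that
$$\mathbb P[T>k\mid\succ,L]=r_\succ(A_k),\qquad 0\le k<n. \tag{1}$$
The function $r_\succ$ may vary freely with $\succ$ and with the length $n$. The assumption has two substantive parts. Whether an item is reached depends neither on its own identity nor on the order of its predecessors.

**Example 1 (Reservation Search).** A *reservation population* has $r_\succ(A)=\rho_\succ(|A|,i)$, where $i$ is the rank of the best item in $A$, rank one is best, and $\rho_\succ(k,i)$ is decreasing in $k$ and increasing in $i$. This covers satisficing. It also covers optimal search with recall by a consumer who views utilities as independent draws from a known distribution and whose marginal search cost is constant or rising. Beliefs, costs, and preferences may be arbitrarily correlated. A *capacity population* is the special case in which $T$ is independent of $(\succ,L)$. ▲

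**Example 2 (Fatigue).** Each item takes some effort to evaluate, and the consumer continues while her total effort is below a budget. Efforts and budgets may vary across consumers in any way. Assumption 1 holds, and it still holds if she also stops on finding a satisfactory item. ▲

Conditional on nonempty consideration, the constant-stopping and rank-dependent examples of CCMM are capacity populations. Their alternative-dependent example violates Assumption 1, so the two models are not nested. Theorem 5 covers both.

### 2.1 Revealed Welfare

Unless stated otherwise, $L$ is drawn uniformly from the lists of length $n$, independently of $\succ$. When $n=N$, this is a shuffle of a fixed menu. Let $J$ be the position of the chosen item and $R$ its rank in $X$. The analyst observes $p_j:=\mathbb P[J=j]$. Write $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$.

**Theorem 1 (Rank–Position Law).** Under Assumption 1,
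$$\mathbb E[JR]=\frac{N+1}{2}\qquad\text{and}\qquad \mathbb E[H_{J-1}]+\mathbb E[H_{R-1}]=H_N-1 .$$
More generally, let $G_k$ and $G'_k$ be Gamma variables with shape $k$ and scale one, and let $U$ be uniform on $[0,1]$, all independent of each other and of $(J,R)$. Then
$$G_J\,G'_R\ \overset{d}{=}\ G_{N+1}\,G'_1\,U .$$

Each of $J$ and $R$ has a distribution that depends on the population. Their smoothed product does not.

To see why, call the best item seen so far the *incumbent*, and consider a moment at which the consumer switches to a new one. The new rank is uniform over the ranks better than the old one, because she could not foresee the next item. The old position is uniform over the positions before the new one, because her decision to continue did not depend on the order of what she had seen. A switch thus shrinks the rank by a uniform factor and stretches the position by the inverse of a uniform factor. Preferences and stopping rules affect only when switches occur.

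**Definition 2 (Harmonic Welfare).** The *welfare* of a choice of rank $R$ is $V:=H_N-H_{R-1}$.

The index is ordinal. Apesteguia and Ballester (2015) measure the loss from a choice by the number of better alternatives, $R-1$. The loss $H_{R-1}$, which lies between $\log R$ and $1+\log R$, is the logarithmic counterpart. Also, $V$ is the expected value of the $R$th largest of $N$ independent standard exponential utilities. It measures the quality of the choice and is gross of search costs.

**Corollary 1 (Revealed Welfare).** Under Assumption 1,
$$\mathbb E[V]=1+\sum_{j=1}^np_jH_{j-1}, \tag{2}$$
and the welfare loss relative to full attention is $\sum_{j}(\frac1n-p_j)H_{j-1}$. Moreover,
$$\mathbb E\big[(V-1-H_{J-1})^2\big]<1+\pi^2/6 .$$

The last inequality concerns individuals. A consumer's single chosen position predicts her own welfare with a root mean squared error below $1.63$, however large $N$ is.

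Formula (2) also compares treatments, because it places no restriction on how $r_\succ$ changes between them. A longer list, a time limit, or a new layout raises mean welfare if and only if it raises $\mathbb E[H_{J-1}]$. Whether more options lead to worse choices can thus be settled without observing preferences. If we allow $r_\succ(\emptyset)<1$, as in CCMM's treatment of decision avoidance, the results apply to the consumers who inspect something.

**Example 3.** Let $n=N=3$, and let preferences be uniformly distributed. In one population, everyone stops at the first item that is among her top two. In another, one third inspect one item and two thirds inspect two. Both choose positions with probabilities $(\frac23,\frac13,0)$ from every list. Their distributions of $R$ are $(\frac12,\frac12,0)$ and $(\frac59,\frac13,\frac19)$. The probability of a mistake and the mean rank differ, but $\mathbb E[H_{R-1}]=\frac12$ in both. ▲

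### 2.2 Uniqueness of the Welfare Measure and the Design

We next ask whether another welfare criterion or another experiment could do as well. A *loss* is any real function $\ell(\succ,a)$ that vanishes when $a$ is $\succ$-best in $X$. A *design* is a distribution $\nu$ over lists of length $n$.

We grant the analyst the choice probabilities from every list of length at most $n$, with shorter lists searched according to the same $r_\succ$. The mean loss under $\nu$ is *identified* if any two populations that satisfy Assumption 1 and generate the same data have the same mean loss.

**Theorem 2 (Uniqueness).** Let $N\ge3$ and $n\ge2$.

1. Under the uniform design, the mean of $\ell$ is identified if and only if $\ell(\succ,a)=c\,H_{\operatorname{rank}_\succ(a)-1}$ for a constant $c$. Necessity holds even among reservation populations.
2. Let $\ell$ be a strictly increasing function of rank. Its mean under $\nu$ is identified if and only if $\ell$ has the form above and, under $\nu$, the item $x_{k+1}$ is uniform on $X\setminus A_k$ given $A_k$, for $0\le k<n$.

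The harmonic score is therefore singled out by the data. Part 2 shows that the mean loss under a fixed list is not identified. For $n=N$, its condition on $\nu$ is the min-wise independence of Broder, Charikar, Frieze, and Mitzenmacher (2000).

### 2.3 Behavioral Characterization and Revealed Attention

The model is testable from positions alone. Positions also bound two objects studied by CCMM, namely attention and agreement with full-attention choice.

**Theorem 3 (Characterization and Revealed Attention).** A distribution $p$ is generated by a population satisfying Assumption 1 if and only if $p_1\ge\dots\ge p_n$. In that case it is also generated by a capacity population. Under Assumption 1,
$$\mathbb E[J]\le\mathbb E[T]\le2\,\mathbb E[J]\qquad\text{and}\qquad \frac{\mathbb E[J]}N\le\mathbb P[R=1]\le\frac{2\,\mathbb E[J]}N ,$$
and none of the four constants can be improved.

For reservation populations, we can describe everything that $p$ reveals about the distribution of $R$. For a function $h$ on ranks, and for $1\le k<n$ and $2\le i\le N$, let
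$$\omega(k,i)=\frac{\binom{N-i}{k-1}}{\binom Nk}\cdot\frac{i-1}{N-k},\qquad Dh(i)=h(i)-\frac1{i-1}\sum_{l<i}h(l).$$
For $1\le k\le n$, let $q_k=kp_k+\sum_{j>k}p_j$.

**Proposition 1 (Sharp Identified Set).** The values of $\mathbb E[h(R)]$ attained by reservation populations that generate $p$ are exactly
$$\frac1N\sum_{i=1}^Nh(i)-\sum_{k,i}\omega(k,i)\,\rho(k,i)\,Dh(i),$$
where $\rho$ ranges over the $[0,1]$-valued arrays that are decreasing in $k$, are increasing in $i$, and satisfy $(k+1)\sum_i\omega(k,i)\rho(k,i)=q_{k+1}$ for $1\le k<n$. If $h(i)$ is a convex function of $H_{i-1}$, the largest value is attained by the capacity population.

Sharp bounds thus come from a linear program with fewer than $nN$ variables. Both $h(i)=\mathbb 1\{i=1\}$ and $h(i)=i$ are convex in $H_{i-1}$. An analyst who assumes independence therefore selects the highest probability of an optimal choice, and also the worst mean rank, that reservation search allows.

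## 3 Weaker Restrictions on Search

### 3.1 Adaptive Search and Outside Options

Consumers who learn as they search may violate Assumption 1. Variation in list length restores point identification. We now allow $T=0$ and add a default $o$ that is always considered and may be ranked anywhere. Ranks are taken in $X\cup\{o\}$, and $V_o$ is the welfare of the default. If the default is ranked last, then $V_o=0$.

**Assumption 2 (No Foresight).** For every $k\ge0$ and every list longer than $k$, the probability $\mathbb P[T>k\mid\succ,L]$ depends only on $\succ$ and the sequence $(x_1,\dots,x_k)$.

Stopping may now depend on the entire history, but not on the length of the list.

**Theorem 4 (Revealed Welfare under Adaptive Search).** Let $s_k$ be the probability that the last item is chosen from a uniformly drawn list of length $k$. Under Assumption 2, welfare from a uniformly drawn list of length $n$ satisfies
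$$\mathbb E[V]-\mathbb E[V_o]=s_1+\dots+s_n .$$

Because $\mathbb E[V_o]$ does not depend on search, welfare differences between treatments are again identified.

### 3.2 Unrestricted Stopping

We return to a single length and no default, and drop both assumptions. This case includes the most permissive list model of CCMM, conditional on nonempty consideration whenever that event is independent of the list.

**Theorem 5 (Robustness).** If $T$ depends arbitrarily on $\succ$ and on the whole list, then
$$-3-\log\big(1+2\log(1+2H_N)\big)\ \le\ \mathbb E[V]-1-\mathbb E[H_{J-1}]\ \le\ 1+\log H_N .$$
Conversely, for $n=N$ there are two populations satisfying Assumption 2 that have the same choice probabilities on all $N!$ lists and whose mean welfare differs by $(1-o(1))\log\log N$.

Formula (2) is thus accurate to within a vanishing fraction of the range of $V$ under any stopping rule. No other use of the same data has a worst-case error of smaller order.

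### 3.3 One-Sided Bounds

Two further departures from the model turn (2) into a bound whose direction is known.

**Proposition 2 (Defaults and Unobserved Search Orders).**

1. Suppose Assumption 1 holds, and a consumer buys her incumbent only if she prefers it to a default. Then $\mathbb E[V\mid\text{buy}]\ge1+\mathbb E[H_{J-1}\mid\text{buy}]$.
2. Suppose there is no default, and each consumer scans the positions in her own unobserved order. The order may be correlated with $\succ$, and both are independent of $L$. Suppose Assumption 1 holds along each scanning order. Let $p^\downarrow$ be the decreasing rearrangement of $p$. The set of values of $\mathbb E[V]$ compatible with $p$ is $\big[1,\ 1+\sum_jp^\downarrow_jH_{j-1}\big]$.

By part 2, position effects reveal a sharp minimum welfare loss even when items are displayed on a grid.

## 4 Econometric Methods

Suppose $M$ independent consumers each make one choice from an independently drawn uniform list. Let $\widehat V$ be the sample mean of $1+H_{J-1}$.

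**Proposition 3 (Optimal Inference).** Under Assumption 1, $\widehat V$ is unbiased for $\mathbb E[V]$, and
$$\widehat V\pm H_{n-1}\sqrt{\frac{\log(2/\alpha)}{2M}}$$
covers $\mathbb E[V]$ with probability at least $1-\alpha$. Conversely, take any estimator based on $M$ consumers, however their lists are selected. For some capacity population, its error is at least $(H_n-1)/(8\sqrt M)$ with probability above $1/4$.

Accuracy $\varepsilon$ therefore requires on the order of $\varepsilon^{-2}\log^2n$ observations, and this many suffice. The estimator never divides by the probability of reaching the end of the list, which can be exponentially small in $n$.

For Theorem 4, assign length $k$ with probability $w_k\propto k^{-1/2}$ and average $\mathbb 1\{\text{last item chosen}\}/w_k$. Since $s_k\le1/k$, this unbiased estimator has variance at most $(\sum_{k\le n}k^{-1/2})^2/M\le4n/M$.

## 5 Conclusion

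When a list is shuffled, chosen positions reveal the mean harmonic rank of the choices, even though preferences, attention, and their dependence all remain unidentified. No other loss function has this property. The result does not recover the distribution of preferences, and Theorem 2 shows that it cannot be extended to a fixed list. Under randomization, it turns the welfare evaluation of attention overload into a comparison of sample means.

## Appendix: Proofs

Let $J_k$ and $R_k$ be the position and rank of the best item in $A_k$, so that $(J,R)=(J_T,R_T)$. A *switch* occurs at position $k+1$ if $T>k$ and $R_{k+1}<R_k$. Let
$$\sigma(k,i)=\mathbb P[T>k,\ R_k=i,\ R_{k+1}<i].$$
We repeatedly use the identity
$$\frac1k\sum_{j=1}^kH_{j-1}=H_k-1. \tag{3}$$

**Lemma 1.** Under Assumption 1, for every function $W$,
$$\mathbb E[W(J,R)]=\frac1N\sum_{i=1}^NW(1,i)+\sum_{k=1}^{n-1}\sum_{i=2}^N\sigma(k,i)\Big[\frac1{i-1}\sum_{l<i}W(k+1,l)-\frac1k\sum_{j\le k}W(j,i)\Big].$$

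*Proof.* Write
$$W(J,R)=W(1,R_1)+\sum_{k=1}^{n-1}\mathbb 1\{T>k\}\big[W(J_{k+1},R_{k+1})-W(J_k,R_k)\big].$$
The rank $R_1$ is uniform, and the $k$th summand vanishes unless there is a switch at $k+1$.

Condition on $\succ$ and on the set $A_k$, with $R_k=i$. The order of $A_k$ is uniform. The item $x_{k+1}$ is uniform on $X\setminus A_k$ and independent of that order. By (1), the event $\{T>k\}$ is independent of both. All $i-1$ alternatives better than the incumbent lie in $X\setminus A_k$.

Hence, given a switch, $J_k$ is uniform on $\{1,\dots,k\}$, $R_{k+1}$ is uniform on $\{1,\dots,i-1\}$, and $J_{k+1}=k+1$. Taking expectations proves the claim. ∎

### A.1 Proof of Theorem 1

For complex $z$ with real part above $-1$, let $g(j)=\mathbb E[G_j^z]=\Gamma(j+z)/\Gamma(j)$. Then $jg(j+1)-(j-1)g(j)=(1+z)g(j)$. Summing over $j$ gives
$$\frac1k\sum_{j\le k}g(j)=\frac{g(k+1)}{1+z}.$$
Take $W(j,i)=g(j)g(i)$ in Lemma 1. Both averages in the bracket equal $g(k+1)g(i)/(1+z)$, so every bracket vanishes. Therefore
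$$\mathbb E\big[(G_JG'_R)^z\big]=\mathbb E[g(J)g(R)]=\frac{g(1)\,g(N+1)}{1+z}=\mathbb E\big[(G_{N+1}G'_1U)^z\big].$$
For imaginary $z$, this equates the characteristic functions of the two logarithms, which proves equality in distribution. For $z=1$ we have $g(j)=j$, so $\mathbb E[JR]=(N+1)/2$.

Finally, take $W(j,i)=H_{j-1}+H_{i-1}$. By (3), both averages in the bracket equal $H_k+H_{i-1}-1$, and the first term is $H_N-1$. ∎

### A.2 Proof of Corollary 1

Formula (2) restates the harmonic identity. Under full attention $J$ is uniform, which gives the expression for the loss.

The variable $\log G_j$ has mean $H_{j-1}-\gamma$, where $\gamma$ is Euler's constant, and variance $v_j=\sum_{l\ge j}l^{-2}$. Also, $\log U$ has variance one. Decompose the variance of $\log(G_JG'_R)$ by conditioning on $(J,R)$. Theorem 1 gives
$$\operatorname{Var}(H_{J-1}+H_{R-1})+\mathbb E[v_J+v_R]=v_{N+1}+v_1+1 .$$
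Since $v_J>v_{N+1}$ and $v_1=\pi^2/6$, the variance on the left is below $1+\pi^2/6$. It equals the variance of $V-1-H_{J-1}$, which has mean zero. ∎

### A.3 Proof of Theorem 2

Parametrize populations by $\tau$ and by $m(\succ,A)=\tau(\succ)r_\succ(A)$ for $1\le|A|<n$. Let $a_\succ(A)$ be the best item in $A$, and set
$$d(A,a,b)=\sum_\succ m(\succ,A)\,\mathbb 1\{a_\succ(A)=a,\ b\succ a\}.$$
On any list that begins with the set $A$ followed by $b$, this is the probability of a switch from $a$ to $b$. An item's choice probability is the probability that it becomes the incumbent minus the probability that it is displaced. Hence $d$ determines all the data.

Let $\nu(A,b)$ be the probability that the list begins with the set $A$ followed by $b$. Summing over switches, the mean loss is
$$\sum_\succ\tau(\succ)\sum_b\nu(\emptyset,b)\ell(\succ,b)-\sum_{\succ,A}m(\succ,A)\sum_{b\succ a_\succ(A)}\nu(A,b)\big[\ell(\succ,a_\succ(A))-\ell(\succ,b)\big]. \tag{4}$$

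*Part 1.* Sufficiency is Theorem 1. For necessity, take $\tau$ with full support. Let $r_\succ(\{a\})\in(0,1)$ be strictly increasing in the rank of $a$, and let $r_\succ=0$ on larger sets. Every small perturbation of $\tau$ within the simplex, and of the numbers $m(\succ,\{a\})$, gives another reservation population.

Perturbing $\tau$ with $m$ fixed leaves $d$ unchanged. By (4), identification then requires that $\sum_b\ell(\succ,b)$ not depend on $\succ$.

Now fix $a$. The linear form in $m(\cdot,\{a\})$ that appears in (4) must vanish on the common kernel of the forms $d(\{a\},a,b)$, $b\ne a$. It is therefore a linear combination of them. So there are numbers $\beta(a,b)$ such that
$$\sum_{b\succ a}\big[\ell(\succ,a)-\ell(\succ,b)\big]=\sum_{b\succ a}\beta(a,b)\qquad\text{for all }\succ. \tag{5}$$

Write $a_1\succ\dots\succ a_N$, and let $\bar\ell_i$ be the average loss of $a_1,\dots,a_i$. For $a=a_i$, the left side of (5) equals $i(i-1)(\bar\ell_i-\bar\ell_{i-1})$. Since $\bar\ell_1=0$,
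$$\bar\ell_N=\sum_{i=2}^N\frac1{i(i-1)}\sum_{l<i}\beta(a_i,a_l).$$
We have shown that this does not depend on the ordering. Exchanging $a_1$ and $a_2$ shows that $\beta$ is symmetric. Exchanging $a_2$ and $a_3$ then shows that $\beta(a_2,a_1)=\beta(a_3,a_1)$. Hence $\beta$ is a constant $c$.

Equation (5) now reads $\ell(\succ,a_i)=\bar\ell_{i-1}+c$ for $i\ge2$. By (3) and induction, $\ell(\succ,a_i)=cH_{i-1}$.

*Part 2.* Under the stated condition on $\nu$, induction on $|A|$ shows that every $\nu(A,b)$ is the same as under the uniform design. By (4), so is the mean loss. Given part 1, it remains to show that identification forces the condition on $\nu$.

Write $\ell=h(\operatorname{rank})$. Start from $\tau$ with full support and from strictly decreasing, positive functions $r_\succ$. Every small perturbation of $(\tau,m)$ then satisfies Assumption 1.

Fix $A$ with $|A|<n$ and distinct $b,b'\notin A$. Let $\succ$ rank $b$ first, $b'$ second and, if $A\ne\emptyset$, an element of $A$ third. Let $\succ'$ be obtained by exchanging $b$ and $b'$. Move mass $\varepsilon$ from $m(\succ',A)$ to $m(\succ,A)$. If $A=\emptyset$, move it from $\tau(\succ')$ to $\tau(\succ)$ instead.

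This leaves $d$ unchanged and changes (4) by
$$-\varepsilon\,[h(2)-h(1)]\,[\nu(A,b)-\nu(A,b')].$$
Identification therefore requires $\nu(A,b)=\nu(A,b')$. ∎

### A.4 Proof of Theorem 3

Let $s_k$ be the probability of a switch at position $k$, with $s_1=1$. Lemma 1 with $W=\mathbb 1\{j>k\}$ gives $\mathbb P[J>k]/k=\sum_{l=k}^{n-1}s_{l+1}/l$. Taking differences yields $ks_k=kp_k+\mathbb P[J>k]=q_k$.

Let $A^-$ denote $A$ without its best item. Given $\succ$ and $A_k$, the best item is last with probability $1/k$. Hence
$$q_k=ks_k=\mathbb E[r_\succ(A_k^-)]. \tag{6}$$
Since $A_k^-\subseteq A_{k+1}^-$, the sequence $q_k$ is decreasing. With $p_{n+1}=q_{n+1}=0$, we have $q_k-q_{k+1}=k(p_k-p_{k+1})$, so $p$ is decreasing as well.

Conversely, let $p$ be decreasing. The numbers $\mathbb P[T=k]=k(p_k-p_{k+1})$ are nonnegative and sum to one, so they define a capacity population. Given $T=k$, the position $J$ is uniform on $\{1,\dots,k\}$. This population therefore generates $p$.

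For the bounds, note that $\sum_{k=1}^nq_k=2\mathbb E[J]-1$. Clearly $J\le T$. By (6),
$$\mathbb E[T]=1+\sum_{k=1}^{n-1}\mathbb E[r_\succ(A_k)]\le1+\sum_{k=1}^{n-1}q_k\le2\,\mathbb E[J].$$

Let $a^*$ be the consumer's best alternative in $X$. Conditioning on its position gives
$$\mathbb P[R=1]=\frac1N\sum_{k=0}^{n-1}e_k,\qquad e_k:=\mathbb E[r_\succ(A_k)\mid a^*\notin A_k].$$
If $J>k$, then $T>k$ and $a^*\notin A_k$. Hence $e_k\ge\mathbb P[J>k]$, which gives the lower bound.

For the upper bound, observe that $e_k$ averages a decreasing set function over the $k$-subsets of $X\setminus\{a^*\}$. It is therefore decreasing in $k$. Given $a^*\notin A_k$, the mean of $r_\succ(A_k^-)$ is at least $e_k$. Given $a^*\in A_k$, it equals $e_{k-1}\ge e_k$. So $e_k\le q_k$ for $k\ge1$, and $\sum_ke_k\le2\,\mathbb E[J]$.

Finally, if $T\equiv K$, then $\mathbb E[T]=N\,\mathbb P[R=1]=K$ and $\mathbb E[J]=(K+1)/2$. Taking $K=1$ and letting $K\to\infty$ shows that the constants are best possible. ∎

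### A.5 Proof of Proposition 1

We have $\omega(k,i)=\mathbb P[R_k=i,\ R_{k+1}<i\mid\succ]$ for every $\succ$, and $\sum_i\omega(k,i)=1/(k+1)$. In a reservation population, therefore, $\sigma(k,i)=\omega(k,i)\rho(k,i)$, where $\rho=\sum_\succ\tau(\succ)\rho_\succ$ has the stated monotonicity. Conversely, every such array defines a reservation population.

Lemma 1 gives the formula for $\mathbb E[h(R)]$. Since $q$ and $p$ determine each other, (6) shows that the population generates $p$ exactly when the stated equalities hold.

Now let $h(i)=\psi(H_{i-1})$ with $\psi$ convex. Summation by parts gives
$$Dh(i)=\frac1{i-1}\sum_{l<i}l\,[h(l+1)-h(l)].$$
The $l$th summand is the slope of $\psi$ between $H_{l-1}$ and $H_l$, so $Dh$ is increasing. Two increasing functions of $i$ have nonnegative covariance under the probability weights $(k+1)\omega(k,\cdot)$. Hence
$$\sum_i\omega(k,i)\rho(k,i)Dh(i)\ \ge\ q_{k+1}\sum_i\omega(k,i)Dh(i).$$
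Equality holds for the capacity array $\rho(k,i)=q_{k+1}$. ∎

### A.6 Proof of Theorem 4

For $k\ge0$, let $R_k$ now denote the best rank in $A_k\cup\{o\}$. Condition on $\succ$ and $(x_1,\dots,x_k)$, with $R_k=i$. By Assumption 2, the event $\{T>k\}$ is independent of $x_{k+1}$. All $i-1$ better alternatives lie in $X\setminus A_k$.

Given a switch, the new rank is therefore uniform on $\{1,\dots,i-1\}$. By (3), the incumbent's welfare rises by exactly one in expectation. It follows that $\mathbb E[V]-\mathbb E[V_o]$ is the expected number of switches.

By Assumption 2, a switch at position $k$ has the same probability on lists of length $n$ as on lists of length $k$. On the latter, it is the event that the last item is chosen. ∎

### A.7 Proof of Theorem 5

Since $\log j\le H_{j-1}\le1+\log j$ and $\log N\le H_N\le1+\log N$,
$$-3-\log(JR/N)\ \le\ V-1-H_{J-1}\ \le\ -\log(JR/N). \tag{7}$$

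*Upper bound.* The event $\{J=j,R=i\}$ requires $x_j$ to have rank $i$, so its probability is at most $1/N$. At most $tH_N$ pairs $(j,i)$ have $ji\le t$. Hence $\mathbb P[JR\le t]\le tH_N/N$ for all $t>0$. Thus $JRH_N/N$ stochastically dominates $U$, and $\mathbb E[-\log(JR/N)]\le1+\log H_N$.

*Lower bound.* The chosen item is better than its $J-1$ predecessors. Hence $J+R\le N+1$, and
$$\mathbb P[J=j,R=i]\le\frac1N\Big(1-\frac{i-1}N\Big)^{j-1}\le\frac1Ne^{-(j-1)(i-1)/N}.$$
Let $Z=(J-1)(R-1)/N$, so that $JR/N\le1+Z$. Then
$$\mathbb E[e^{Z/2}]\le1+\frac1N\sum_{l=1}^N\sum_{u\ge1}e^{-lu/(2N)}\le1+\frac1N\sum_{l=1}^N\frac{2N}l=1+2H_N .$$
Two applications of Jensen's inequality give $\mathbb E[\log(JR/N)]\le\log(1+2\log(1+2H_N))$.

*Converse.* Let $n=N$ be large, let $t=\lceil N\log\log N/\log N\rceil$, and let $c_j=\max\{1,\lfloor t/j\rfloor\}$. In the first population, preferences are uniform and each consumer stops at the first position $j$ whose item has rank at most $c_j$. This rule satisfies Assumption 2.

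Since $c_j$ is decreasing, she chooses the item at which she stops. If she reaches position $j$, none of her top $c_j$ items has appeared earlier, so she stops there with probability $c_j/(N-j+1)$. Hence
$$p_{j+1}=p_j\cdot\frac{c_{j+1}}{c_j}\cdot\frac{N-j+1-c_j}{N-j}\le p_j .$$

By Theorem 3, a capacity population with uniform preferences generates the same $p$. By symmetry, both populations choose the $j$th item of every list with probability $p_j$. Mean welfare in the capacity population is given by (2).

In the first population, $JR\le t$ when $J\le t$, and $JR=J\le N$ otherwise. Since $c_j\ge t/(2j)$ for $j\le t$,
$$\mathbb P[J>t]\le\exp\big(-tH_t/(2N)\big)\to0 .$$
So $\mathbb E[-\log(JR/N)]\ge(1-o(1))\log\log N$. By (7), mean welfare exceeds (2) by at least $(1-o(1))\log\log N$. The upper bound shows that the excess is at most $\log\log N+O(1)$. ∎

### A.8 Proof of Proposition 2

*Part 1.* Fix a preference under which $Q\ge1$ alternatives are better than the default. Let $(J,R)$ refer to the final incumbent among the listed items, so that she buys if and only if $R\le Q$. Extend $L$ to a uniform ordering of $X$, and let $F$ be the first position with rank at most $Q$.

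Apply Lemma 1 to
$$W(j,i)=(1+H_{j-1}+H_{i-1}-H_N)\,\mathbb 1\{i\le Q\}.$$
The bracket is zero for $i\le Q$, and it equals $\frac Q{i-1}(H_k+H_Q-H_N)$ for $i>Q$. Therefore
$$\mathbb E[W(J,R)]=\mathbb E\big[\xi(F)\,(H_{F-1}+H_Q-H_N)\big].$$
Here $\xi(k+1)$ is the average of $r_\succ$ over the $k$-subsets of the other $N-Q$ alternatives if $k<n$, and is zero otherwise.

The function $\xi$ is decreasing. The second factor is increasing in $F$. It has mean zero, by Theorem 1 applied with $n=N$ to a consumer who stops at $F$. Hence $\mathbb E[W(J,R)]\le0$. Since $W(J,R)=(1+H_{J-1}-V)\mathbb 1\{\text{buy}\}$, averaging over preferences proves the claim.

*Part 2.* The function $\Phi(p)=\sum_jp_j^\downarrow H_{j-1}$ is the minimum of $\sum_j\tilde p_jH_{j-1}$ over all rearrangements $\tilde p$ of $p$. It is therefore concave.

Consider the consumers who share a scanning order, and let $p'$ be their distribution of chosen positions. By Theorem 3, $p'$ is decreasing along that order. By Corollary 1, their mean welfare is $1+\Phi(p')$. Averaging over scanning orders gives $1\le\mathbb E[V]\le1+\Phi(p)$.

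The upper endpoint is attained by a capacity population that scans positions in decreasing order of $p_j$. The lower endpoint is attained when a share $p_j$ of consumers inspects only position $j$. Mixtures of these two populations fill the interval. ∎

### A.9 Proof of Proposition 3

Unbiasedness is Corollary 1. Coverage follows from Hoeffding's inequality, since $0\le H_{J-1}\le H_{n-1}$.

For the converse, let $\delta=1/(4\sqrt M)$. Consider two capacity populations with the same $\tau$, in which $T=n$ with probability $(1\pm\delta)/2$ and $T=1$ otherwise. By (2) and (3), their mean welfare differs by $\delta(H_n-1)$.

Any experiment is a randomized function of the $M$ capacities. The two distributions of these capacities have Kullback–Leibler divergence
$$M\delta\log\frac{1+\delta}{1-\delta}\le4M\delta^2=\frac14 .$$
By Pinsker's inequality, their total variation distance is below $1/2$. Under one of the two populations, any estimator therefore misses by at least half the welfare gap with probability above $1/4$. ∎
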